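\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\VG}{V_{\mathcal G}}
\newcommand{\VF}{V_{\mathscr F}}
\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\Bun}{\mathfrak B}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sym}{\operatorname{Sym}}
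\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Affine fusion rules from gerbe 2-isomorphisms\\ for all simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact, simple and simply connected Lie group. We determine which fusion coefficients of the associated affine Lie algebra are non-zero, provided that two of the three weights stay at a distance from the walls of the alcove that depends only on $G$. The coefficient is non-zero exactly when a gerbe 2-isomorphism exists over some orbit of the corresponding junction of conjugacy classes, and this happens exactly when the multiplicative Horn inequalities and the root-lattice condition hold. This is a quantum saturation theorem, with factor one, in every Lie type. The hypothesis cannot be weakened to a single weight. For arbitrary weights, the 2-isomorphism exists if and only if the fusion coefficient is non-zero after every sufficiently large dilation. If all three weights are far from the walls, a multiplicity occurs exactly when the junction contains more than one orbit.
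\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a compact, simple and simply connected Lie group $G$ of rank $r$, with weight lattice $P$, root lattice $Q$, simple roots $\alpha_i$ and highest root $\vartheta$. At a level $k\ge1$, the integrable highest-weight representations of the affine Lie algebra are indexed by the set $P_+^k$ of weights $\la$ whose affine Dynkin labels
\[
 \la_0=k-\ip{\la}{\vartheta},\qquad \la_i=\ip{\la}{\alpha_i^\vee}\quad(1\le i\le r)
\]
are non-negative. We call the smallest label the \emph{depth} of $\la$, and we call $\la$ \emph{regular} if its depth is positive. To treat all levels at once, we write $L=(k;\la,\mu,\nu)$, and say that $L$ is \emph{dominant} if $k\geq 1$ and $\la,\mu,\nu\in P_+^k$. Let $N(L)$ be the multiplicity of $[\nu]$ in the fusion product $[\la]*[\mu]$. We want to describe the set
\begin{equation}
 V=\{\,L\text{ dominant}\mid N(L)\ne0\,\}.
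\end{equation}

A first approximation comes from the conjugacy classes $\cC_\la$ of the elements $\exp(\la/k)$. Put
\begin{equation}
 \cT(L)=\{\,(g,h)\in\cC_\la\times\cC_\mu\mid gh\in\cC_\nu\,\}.
\end{equation}
The orbits of $G$ in $\cT(L)$, under simultaneous conjugation, are the flat connections on the three-punctured sphere with prescribed holonomies. It is known that $V$ is contained in
\begin{equation}
 \VF=\{\,L\text{ dominant}\mid \cT(L)\neq\emptyset\text{ and }\la+\mu-\nu\in Q\,\}.
\end{equation}
Teleman and Woodward \cite{TW} expressed the condition $\cT(L)\ne\emptyset$ by finitely many linear inequalities, the multiplicative Horn inequalities. They asked whether these decide the non-vanishing of fusion coefficients, at least for simply laced $G$. This is the \emph{quantum saturation problem}. Belkale \cite{Be} proved that $V=\VF$ for $\mathrm{SU}(n)$. Belkale and Kiers \cite{BKi} showed that this equality fails for $\mathrm{Spin}(8)$.

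A second approximation comes from defect junctions in the Wess--Zumino--Witten model \cite{FSW,RS,Su}. Let $\cG$ be the $k$-th power of the basic gerbe on $G$, and let $p_1,p_2,m:G\times G\to G$ be the projections and the product. There are 1-isomorphisms
\[
 \Phi_\la:\cG|_{\cC_\la}\to\cI(\omega_\la),\qquad
 \cM:p_1^*\cG\star p_2^*\cG\to m^*\cG\star\cI(\rho),
\]
where $\cI(\cdot)$ denotes the trivial gerbe with a given curving. Over each orbit in $\cT(L)$ they provide two trivialisations of one gerbe, and we can ask for a \emph{fusion 2-isomorphism}
\begin{equation}\label{eq:phi}
 \varphi:\ p_1^*\Phi_\la\star p_2^*\Phi_\mu\Longrightarrow(m^*\Phi_\nu\star\mathrm{id}_{\cI(\rho)})\circ\cM .
\end{equation}
We set
\begin{equation}
 \VG=\{\,L\text{ dominant}\mid\varphi\text{ exists over at least one orbit in }\cT(L)\,\}.
\end{equation}
For $\mathrm{SU}(2)$ there is at most one orbit, and Runkel and Suszek \cite{RS} proved that $V=\VG$. They asked how this extends to other groups, and how multiplicities would show up. Our main result answers the first of these questions, and that of Teleman and Woodward, away from the walls of the alcove.

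\begin{Thm}\label{thm:main}
There is a constant $c=c(G)$, independent of the level, with the following property. If two of the weights $\la,\mu,\nu\in P_+^k$ have depth at least $c$, then
\[
 L\in V\quad\Longleftrightarrow\quad L\in\VG\quad\Longleftrightarrow\quad L\in\VF .
\]
\end{Thm}

The third weight is arbitrary, and $L$ may lie on any face cut out by the Horn inequalities. In particular, among the roughly $k^{3r}$ elements of $\VF$ at level $k$, only $O(k^{3r-2})$ can have a vanishing fusion coefficient.

Near the walls the three sets differ in general, but the gerbe still has an exact meaning.

\begin{Thm}\label{thm:stable}
There is a constant $m_0=m_0(G)$ such that a dominant $L$ lies in $\VG$ if and only if $mL\in V$ for all integers $m\ge m_0$. In particular $V\subset\VG\subset\VF$.
\end{Thm}

Thus $\VF$ records whether \emph{some} multiple of $L$ lies in $V$ (together with the root-lattice condition), while $\VG$ records whether \emph{every large} multiple does. We shall see that for $\mathrm{Sp}(n)$, $n\ge4$, both inclusions are strict even if one weight is arbitrarily deep. So ``two'' cannot be replaced by ``one'' in Theorem~\ref{thm:main}.

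Our last result concerns multiplicities. It shows that, away from the walls, they occur exactly when $\cT(L)$ ceases to be homogeneous.

\begin{Thm}\label{thm:mult}
There is a constant $c'=c'(G)$ such that the following holds for every $L\in\VF$ whose three weights have depth at least $c'$. If $\cT(L)$ is a single orbit, then $N(L)=1$. Otherwise $N(L)\ge2$.
\end{Thm}

Let us place these statements among earlier results. For tensor products, that is at large level, saturation holds for $\mathrm{SU}(n)$ \cite{KT} and for $\mathrm{Spin}(2n)$ \cite{OA}, and it holds for all groups up to a dilation factor \cite{KM}. At finite level, a lattice-point rule is available for $\mathrm{SU}(n)$ \cite{Fe}. We know of no earlier theorem giving saturation with factor one at finite level for all groups. Theorem~\ref{thm:mult} is a form of Fulton's conjecture, which is known for $\mathrm{SU}(n)$ \cite{KTW,BKu}. Its extensions to other groups in \cite{BKR,BKi} start from an intersection number equal to one, rather than from a multiplicity equal to one.

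The proof expands conformal blocks around a flat connection. This expresses $N(L+mL_0)$, for large $m$, through invariants of the stabiliser of the connection. The corresponding description of stretched branching multiplicities is due to Paradan \cite{Pa}. The new points are that two regular holonomies force the stabiliser and its normal weights into a very special form (Lemma~\ref{lem:structure}), and that the resulting semigroups have no holes (Lemma~\ref{lem:roots}). The latter is shown for all root systems at once by choosing an extremal real solution, a device that goes back to the largest lifts of \cite{KT}. We do not obtain a numerical value for $c$, although the proof gives an algorithm that computes one. Whether $c=1$ works remains open.

Section~\ref{sec:gerbe} computes the obstruction to \eqref{eq:phi}. Section~\ref{sec:blocks} relates it to conformal blocks and reduces the theorems to local statements. These are proved in Section~\ref{sec:regular}, and Section~\ref{sec:fusion} draws the conclusions.

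\section{The obstruction to the fusion 2-isomorphism}\label{sec:gerbe}

Let $T\subset G$ be a maximal torus. We identify its Lie algebra $\gt t$ with $\gt t^*$ by the invariant inner product in which long roots have squared length $2$. Our normalisation is such that the kernel of $\exp:\gt t\to T$ is the coroot lattice $Q^\vee\subset Q$. For $s=\exp Y\in T$ and $\beta\in P$ we write $s^\beta=e^{2\pi i\ip\beta Y}$. Gerbes and their morphisms carry connections, as in \cite{RS,Wa1}, and we rescale curvatures to have integral periods.

\subsection*{Forms and 1-isomorphisms}

In terms of the Maurer--Cartan forms $\theta_L,\theta_R$, set
\[
 \eta=\tfrac k{12}\ip{\theta_L}{[\theta_L,\theta_L]},\qquad
 \rho=\tfrac k2\ip{p_1^*\theta_L}{p_2^*\theta_R},\qquad
 a_\xi=\tfrac k2\ip{\theta_L+\theta_R}{\xi}\quad(\xi\in\gt g).
\]
Let $\iota_\xi$ be contraction with the vector field generating conjugation by $\exp t\xi$, and let $\delta=p_1^*+p_2^*-m^*$. Each conjugacy class carries an invariant 2-form $\omega_\la$, and the following identities hold \cite{AMM}:
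\begin{equation}\label{eq:forms}
 \iota_\xi\eta=da_\xi,\qquad d\rho=\delta\eta,\qquad\iota_\xi\rho=-\delta a_\xi,\qquad
 d\omega_\la=\eta|_{\cC_\la},\qquad\iota_\xi\omega_\la=-a_\xi|_{\cC_\la}.
\end{equation}
The gerbe $\cG$ has curvature $\eta$ \cite{Me}. The 1-isomorphisms $\Phi_\la$, for $\la\in P_+^k$, and $\cM$ exist by \cite{Ga,Wa2}. They are unique up to 2-isomorphism, because $\cC_\la$ and $G\times G$ are simply connected.

By \eqref{eq:forms}, every $\iota_\xi$ annihilates $p_1^*\omega_\la+p_2^*\omega_\mu-m^*\omega_\nu-\rho$, so this form vanishes on each orbit in $\cT(L)$. The two trivialisations in \eqref{eq:phi} therefore differ by a flat line bundle on the orbit. The 2-isomorphism exists if and only if this bundle has trivial holonomy.

\subsection*{The obstruction character}

Let $(g,h)\in\cT(L)$, let $A\subset G$ be its stabiliser, and take $s\in A$. After a conjugation we may assume that $s\in T$. The centraliser $H$ of $s$ is connected, since $G$ is simply connected, and it contains $T$, $g$ and $h$. Lift $g,h$ to elements $\tilde g,\tilde h$ of the universal cover $\tilde H$. Choose $X_1,X_2,X_3\in\gt t$ whose exponentials in $\tilde H$ are conjugate to $\tilde g$, $\tilde h$ and $\tilde g\tilde h$. Then $kX_1$ is congruent modulo $kQ^\vee$ to a Weyl conjugate of $\la$, so it lies in $P$; likewise for $kX_2$ and $kX_3$. Define
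\begin{equation}\label{eq:eps}
 \varepsilon(s)=s^{\,k(X_1+X_2-X_3)} .
\end{equation}
The next proof shows that this is independent of the choices. For $s$ in the centre of $G$ we get $\varepsilon(s)=s^{\la+\mu-\nu}$, which is the parity rule of \cite{RS} when $G=\mathrm{SU}(2)$.

\begin{Prop}\label{prop:obstruction}
The 2-isomorphism \eqref{eq:phi} exists over the orbit of $(g,h)$ if and only if $\varepsilon(s)=1$ for all $s\in A$.
\end{Prop}

\begin{proof}
Write $s=\exp Y$ with $Y\in\gt t$. Every $y\in H$ defines a loop $t\mapsto\Ad_{\exp tY}y$, $0\le t\le1$. The loop defined in this way by $(g,h)$ represents the class of $s$ in $\pi_0(A)\cong\pi_1(G/A)$. We show that the holonomy of the flat line bundle around it is $\varepsilon(s)^{\pm1}$.

Transgression takes gerbes and 1-isomorphisms to line bundles with connection on the loop space and their isomorphisms \cite{Br,Wa2}. Pulled back along our family of loops, $\cG$ gives a line bundle on $H$ of curvature $\iota_Y\eta=da_Y$. A trivial gerbe $\cI(\omega)$ with invariant $\omega$ gives the trivial bundle with connection form $-\iota_Y\omega$. Subtracting $a_Y$ from the connection on the first bundle, we obtain a flat line bundle $\cJ$ on $H$. By \eqref{eq:forms}, $\Phi_\la$ transgresses to a parallel section $\sigma_\la$ of $\cJ$ over $\cC_\la\cap H$. Likewise $\cM$ transgresses to a parallel isomorphism $p_1^*\cJ\otimes p_2^*\cJ\to m^*\cJ$, which we write as a product. Twisting a 1-isomorphism by a flat bundle multiplies its transgression by the holonomy. Up to inversion, the holonomy we want is therefore
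\begin{equation}\label{eq:ratio}
 \sigma_\la(g)\,\sigma_\mu(h)\big/\sigma_\nu(gh).
\end{equation}

Over $T$ the loops are constant. There $\cJ$ is canonically trivial, with connection form $-a_Y=-k\ip{\theta_L}{Y}$. In this trivialisation the sections $\sigma$ equal $1$ and the product is that of complex numbers. Let $\tau$ be the parallel section of the pullback of $\cJ$ to $\tilde H$ with $\tau(e)=1$. Then $\tau(\tilde g)\tau(\tilde h)=\tau(\tilde g\tilde h)$, as both sides are parallel on $\tilde H\times\tilde H$ and agree at $(e,e)$. Parallel transport along $u\mapsto\exp uX$ gives
\[
 \tau(\exp X)=e^{\pm2\pi ik\ip XY}\qquad(X\in\gt t),
\]
with a sign fixed by convention. The ratio $\sigma_\la/\tau$ is locally constant, and conjugacy classes in $\tilde H$ are connected. Hence $\sigma_\la(g)=s^{\mp kX_1}\tau(\tilde g)$, and similarly for $h$ and $gh$. So \eqref{eq:ratio} equals $\varepsilon(s)^{\mp1}$.
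\end{proof}

\section{Conformal blocks near a flat connection}\label{sec:blocks}

\subsection*{Moduli of bundles}

Let $\Bun$ be the stack of $G_\bC$-bundles on $\bP^1$ with reductions to a Borel subgroup at three marked points. We use the following known facts.

\medskip\noindent\textbf{(B1)} \cite{LS,So}
The stack $\Bun$ is smooth and irreducible. The locus where the underlying bundle is trivial is open and of finite type, and its complement is an irreducible divisor. There is an isomorphism $L\mapsto\cL(L)$ from $\bZ\times P^3$ to the Picard group of $\Bun$, and $\dim H^0(\Bun,\cL(L))=N(L)$ for dominant $L$. The stack is uniformised by a product of three affine flag varieties, on which $\cL(L)$ becomes the Borel--Weil bundle of level $k$ and weights $\la,\mu,\nu^*$. The centre of $G$ acts on $\cL(L)$ through the character $\pm(\la+\mu-\nu)$.

\medskip\noindent\textbf{(B2)} \cite{TW}, \cite[Thm.~5.2]{BKu}
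For dominant $L$, the space $\cT(L)$ is non-empty if and only if $mL\in V$ for some $m\ge1$. These $L$ are the non-zero lattice points of a rational polyhedral cone.

\medskip\noindent\textbf{(B3)} \cite{TW,Te,BS}
Let $L_0$ be dominant with $\cT(L_0)\neq\emptyset$. Forgetting the part of the flags on which $\cL(L_0)$ is trivial gives a morphism $\pi:\Bun\to\Bun_0$ to a smooth stack of parahoric bundles, and $\cL(L_0)$ descends to $\Bun_0$. The semistable locus $\Bun_0^{ss}$ is open and has a projective good moduli space $q:\Bun_0^{ss}\to B_0$. Some positive power of $\cL(L_0)$ is the pullback of an ample line bundle on $B_0$. Sections of positive powers of $\cL(L_0)$ vanish on the unstable locus.

The closed points of $\Bun_0^{ss}$ correspond to the orbits in $\cT(L_0)$. Let $x$ correspond to $(g,h)$, with stabiliser $A$, and put $(g_1,g_2,g_3)=(g,h,(gh)^{-1})$. Then:
\begin{itemize}
\item The automorphism group of $x$ is $A_\bC$.
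\item The fibre $\pi^{-1}(x)$ is the product of the flag varieties of the centralisers of the $g_j$.
\item The deformation complex of $x$ is the cohomology of the adjoint local system $\gt g_\bC$, extended over the punctures with parabolic weights in $[0,1)$. Its $H^0$ is the Lie algebra of $A_\bC$ and its $H^1$ is the tangent space at $x$.
\end{itemize}
Weights on the affine wall are included. One identifies $\Bun_0$ with a component of the stack of equivariant bundles on a Galois cover of $\bP^1$, whose genus may be taken to be at least two.

\medskip
We extend the notation $N(L)=\dim H^0(\Bun,\cL(L))$ to all $L\in\bZ\times P^3$. Multiplying by a non-zero section gives
\begin{equation}\label{eq:monotone}
 N(L+L')\ge N(L)\qquad\text{for }L'\in V .
\end{equation}
So $V$ is closed under addition, and $V\subset\VF$ by (B1) and (B2).

\subsection*{The line over a flat connection}

The obstruction of Section~\ref{sec:gerbe} reappears as the action of the stabiliser on the line bundle.

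\begin{Lem}\label{lem:line}
In the situation of \emph{(B3)}, an element $s\in A$ acts on the fibre of $\cL(L_0)$ at $x$ by $\varepsilon(s)^{\pm1}$.
\end{Lem}

\begin{proof}
We use the notation of \eqref{eq:eps}. Consider the flat $\tilde H$-bundle with monodromies $\tilde g,\tilde h,(\tilde g\tilde h)^{-1}$. Extend its complexification over the punctures by means of the logarithms $X_1,X_2,-X_3$. The structure group is simply connected, so the associated $H_\bC$-bundle $E$ on $\bP^1$ is topologically trivial. In suitable local trivialisations of $E$, the parahoric structures of $x$ are those given by the points $X_1,X_2,-X_3$ of $\gt t$. Let $w_1,w_2,w_3$ be elements of the affine Weyl group carrying points of the fundamental alcove to these three points.

Take any $H_\bC$-bundle with trivialisations on the three formal discs. Extending the structure group to $G_\bC$ and regluing by the loops $w_j$ produces a point of $\Bun$, and $E$ produces a point above $x$. As $s$ is central in $H$ and lies in $T$, it is an automorphism of every such point. Topologically trivial bundles with such trivialisations form a connected family. The eigenvalue of $s$ on $\cL(L_0)$ is constant in this family, so we may compute it for the trivial bundle with its standard trivialisations. This gives the $T$-fixed point $(w_1,w_2,w_3)$ in the product of affine flag varieties. There $T$ acts on the Borel--Weil bundle with weight $\pm k(X_1+X_2-X_3)$.
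\end{proof}

\subsection*{Leading terms}

Call $L_0\in V$ \emph{polarising} if $\cL(L_0)$ is pulled back from an ample line bundle on $B_0$. Every element of $\VF$ has a polarising multiple. For a closed point $x$ as in (B3), let $U$ be the cotangent space at $x$. For any $L\in\bZ\times P^3$, let
\[
 F(L)=H^0\bigl(\pi^{-1}(x),\cL(L)\bigr).
\]
Both are representations of $A$.

\begin{Prop}\label{prop:local}
If $L_0$ is polarising, then for every $L$ and every closed point $x$,
\[
 \sup_{m\ge0}N(L+mL_0)=\dim\bigl(F(L)\otimes\Sym U\bigr)^A\ \in\ \bN\cup\{\infty\}.
\]
\end{Prop}

\begin{proof}
The sheaf $\cV=\pi_*\cL(L)$ is a vector bundle with fibre $F(L)$ at $x$. The number $N(L+mL_0)$ counts the sections of $\cV_m=\cV\otimes\cL(mL_0)$ on $\Bun_0$. Let $I$ be the ideal of the closed substack $BA_\bC\subset\Bun_0^{ss}$ supported at $x$. By smoothness $I^j/I^{j+1}=\Sym^jU$. The group $A$ acts trivially on the fibre of $\cL(L_0)$. So the leading term at $x$ of a section of $\cV_m$ lies in $(F(L)\otimes\Sym^jU)^A$ for some $j$. As the stack is smooth and irreducible, a non-zero section vanishes only to finite order. This proves the inequality $\le$.

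The functor $q_*$ is exact and preserves coherence \cite{Al}. Fix $j$. By Serre vanishing on $B_0$, for large $m$ the sections of $\cV_m$ over $\Bun_0^{ss}$ surject onto those of $\cV_m/I^{j+1}\cV_m$. By exactness, the latter form a space of dimension $\sum_{i\le j}\dim(F(L)\otimes\Sym^iU)^A$. Regard the lifts as rational sections of $\cL(L+mL_0)$ on $\Bun$. Their poles lie on prime divisors in the unstable locus, and there are finitely many of these by (B1). A non-zero section of $\cL(L_0)$ vanishes on all of them. Multiplying by a high power of it removes the poles and preserves linear independence. This proves $\ge$.
\end{proof}

\subsection*{From local to global}

By (B2) we can fix $e_1,\dots,e_p\in V$ that generate the cone spanned by $\VF$. Then $\VF$ is covered by finitely many translates of $\sum_i\bN e_i$. By Dickson's lemma, every subset $\Sigma\subset\VF$ with $\Sigma+V\subset\Sigma$ has the form
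\begin{equation}\label{eq:dickson}
 \Sigma=\bigcup_{b\in\Sigma_0}\Bigl(b+\sum_i\bN e_i\Bigr)\qquad\text{with }\Sigma_0\subset\Sigma\text{ finite}.
\end{equation}

\begin{Lem}\label{lem:global}
Let $J$ be a subset of the $3(r+1)$ affine Dynkin labels of $L$. Let $\Sigma'\subset\Sigma\subset\VF$ both be stable under adding elements of $V$. Suppose that for every $b\in\Sigma$, and every polarising $L_0$ whose labels in $J$ are positive, we have $b+mL_0\in\Sigma'$ for some $m$. Then there is a constant $c$ such that $\Sigma'$ contains every $L\in\Sigma$ whose labels in $J$ are at least $c$.
\end{Lem}

\begin{proof}
Call a subset $I\subset\{1,\dots,p\}$ good if $e_I=\sum_{i\in I}e_i$ has positive labels in $J$. Each such $e_I$ has a polarising multiple. So we can choose one $m$ with $b+me_I\in\Sigma'$ for all $b\in\Sigma_0$ and all good $I$. Let $c$ exceed every label of every $b+m\sum_{i=1}^pe_i$ with $b\in\Sigma_0$.

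Let $L=b+\sum n_ie_i$ have its labels in $J$ at least $c$, and put $I=\{i\mid n_i\ge m\}$. If a label in $J$ vanished on $e_I$, it would be smaller than $c$ on $L$. So $I$ is good. Then $L$ is obtained from $b+me_I\in\Sigma'$ by adding elements of $V$.
\end{proof}

\section{Flat connections with two regular holonomies}\label{sec:regular}

Throughout this section $L_0$ is polarising and has two regular weights. We permute the $g_j$ cyclically so that $g_1$ and $g_3$ are regular, that is, their centralisers are maximal tori. Let $K$ be the centraliser of $g_2$; it is connected.

Proposition~\ref{prop:local} holds at every closed point. We use this freedom to choose $x$ so that $A$ has the least possible dimension and, subject to this, the least number of components. Let $A^\circ$ be the identity component of $A$, with Lie algebra $\gt a$. Let $M$ be the centraliser of $A^\circ$. It is a Levi subgroup containing all the $g_j$.

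After a conjugation we may assume $g_2\in T\subset M$. Write $R\supset R_M,R_K$ for the roots of $G$, $M$ and $K$, so that $R_K=\{\alpha\in R\mid g_2^\alpha=1\}$. Let $\pr:\gt t\to\gt a$ be the orthogonal projection.

\subsection*{The stabiliser and its normal weights}

\begin{Lem}\label{lem:structure}
\begin{enumerate}
\item[\emph{(i)}] $A$ is the centre of $M$, and no irreducible component of $R_M$ is contained in $R_K$.
\item[\emph{(ii)}] There is $\xi\in\gt a$, orthogonal to no root in $R\setminus(R_M\cup R_K)$, such that the non-trivial weights of $A$ on $U$ are the restrictions of the roots $\alpha\in R\setminus(R_M\cup R_K)$ with $\ip\alpha\xi>0$.
\item[\emph{(iii)}] If $g_2$ is regular too, each of these weights has the same multiplicity in $U$ as in $\gt g_\bC$.
\end{enumerate}
\end{Lem}

\begin{proof}
The group $A$ lies in the maximal torus $T_1$ that centralises $g_1$, so it is abelian. Decompose $\gt g_\bC=\bigoplus\gt g_\gamma$ and $U=\bigoplus U_\gamma$ under the characters $\gamma$ of $A$, written additively.

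Let $\gamma\ne0$. The extended local system with fibre $\gt g_\gamma$ has no sections, since $\gt a\subset\gt g_0$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
 h^1(\gt g_\gamma)=(\text{sum of the parabolic weights at the three points})-\dim\gt g_\gamma .
\end{equation}
The local systems $\gt g_\gamma$ and $\gt g_{-\gamma}$ are dual. At the $j$-th point, their weights together add up to the codimension in $\gt g_\gamma$ of the fixed space of $g_j$. The fixed spaces of $g_1$ and $g_3$ in $\gt g_\bC$ are Cartan subalgebras centralised by $A$, so they meet $\gt g_\gamma$ trivially. Hence
\begin{equation}\label{eq:dims}
 \dim U_\gamma+\dim U_{-\gamma}=\dim\gt g_\gamma-\dim\gt g_\gamma^{\,g_2}\qquad(\gamma\neq0).
\end{equation}

Next, the non-trivial weights of $U$ satisfy no non-trivial linear relation with non-negative coefficients when restricted to $\gt a$. Suppose they did. Take a tangent vector whose non-zero components are exactly those in the weight spaces dual to the ones occurring in the relation. It has a closed $A_\bC$-orbit and a stabiliser strictly smaller than $A_\bC$, and it can be scaled arbitrarily close to zero. By Luna's slice theorem \cite{AHR}, $\Bun_0^{ss}$ is isomorphic to $[U^*/A_\bC]$ near $x$, \'etale locally on the moduli space. We would obtain a closed point with a smaller automorphism group, contrary to the choice of $x$. By Gordan's alternative, there is therefore a vector $\xi\in\gt a$ on which every non-trivial weight of $U$ is positive.

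We prove (i). Suppose that $g_2$ acts trivially on a simple ideal of $\gt m_\bC$. The intersection of this ideal with the complexified Lie algebra of $T_1\subset M$ is non-zero. It is fixed by $g_1$ and $g_2$, so it lies in $\gt a_\bC$, which is central in $\gt m_\bC$. This is impossible, which proves the second assertion.

Now $\gt m_\bC$ is the sum of those $\gt g_\gamma$ for which $\gamma$ is trivial on $A^\circ$. For such a $\gamma\neq0$ we have $U_{\pm\gamma}=0$, by the existence of $\xi$. So $g_2$ acts trivially on $\gt g_\gamma$, by \eqref{eq:dims}. The subalgebra generated by these spaces is normalised by $\gt g_0$, so it is an ideal of $\gt m_\bC$. It is generated by root vectors of $T_1$, and $g_2$ acts trivially on it. By the previous paragraph it is zero. Thus $A$ centralises $M$. Conversely, the centre of $M$ commutes with the $g_j$. This proves (i).

For $\gamma\ne0$, the right-hand side of \eqref{eq:dims} is the number of roots outside $R_M\cup R_K$ that restrict to $\gamma$. If it is positive, then exactly one of $\pm\gamma$ occurs in $U$, namely the one that is positive on $\xi$. This gives (ii) and (iii).
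\end{proof}

\subsection*{A saturation property of roots}

By (i), $\gt a$ is the orthogonal complement of $R_M$ in $\gt t$. Put
\[
 \Psi=\{\,\pr\alpha\mid\alpha\in R\setminus(R_M\cup R_K),\ \ip\alpha\xi>0\,\}.
\]
An arbitrary set of roots need not generate a saturated semigroup. The following lemma shows that this one does, even after adding the weights of a representation of $K$.

\begin{Lem}\label{lem:roots}
Let $\Omega\subset Q$ be a translate of the set of weights of a finite-dimensional irreducible $\gt k_\bC$-module. If $0\in\pr(\conv\Omega)+\bR_{\ge0}\Psi$, then $0\in\pr(\Omega)+\bN\Psi$.
\end{Lem}

\begin{proof}
\emph{Step 1: an extremal real solution.} Consider the solutions of
\begin{equation}\label{eq:LP}
 \pr y+\sum_{\gamma\in\Psi}c_\gamma\gamma=0,\qquad y\in\conv\Omega,\quad c_\gamma\ge0 .
\end{equation}
They form a non-empty polytope, bounded because $\xi$ is positive on $\Psi$. Choose a solution that maximises $\sum c_\gamma$. Linear programming duality provides $\ell\in\gt a$ such that
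\begin{itemize}
\item[(a)] $\ip\gamma\ell\ge1$ for all $\gamma\in\Psi$, with equality whenever $c_\gamma>0$;
\item[(b)] $y$ minimises $\ip\cdot\ell$ on $\conv\Omega$.
\end{itemize}
Every root outside $R_M\cup R_K$ projects into $\Psi$ or $-\Psi$. So (a) implies
\begin{equation}\label{eq:small}
 \alpha\in R\setminus R_M,\quad|\ip\alpha\ell|<1\qquad\Longrightarrow\qquad\alpha\in R_K .
\end{equation}

\emph{Step 2: the roots orthogonal to $\ell$.} Let $R_0=R\cap\ell^\perp$. This is a Levi subsystem containing $R_M$; let $\gt l$ be the corresponding Levi subalgebra of $\gt g_\bC$. Let $C$ be an irreducible component of $R_0$ that is not contained in $R_M$. The root spaces of $C\setminus R_M$ generate a non-zero ideal of the simple Lie algebra with roots $C$, hence all of it. They lie in $\gt k_\bC$ by \eqref{eq:small}, so $C\subset R_K$. The set $C\cap R_M$ is a union of components of $R_M$, so it is empty by Lemma~\ref{lem:structure}(i). We have obtained an orthogonal decomposition
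\[
 R_0=R'\sqcup R_M,\qquad R'\subset R_K .
\]
Let $\gt r\subset\gt l\cap\gt k_\bC$ be spanned by $\gt t_\bC$ and the root spaces of $R'$. An irreducible module of $\gt l$, or of $\gt l\cap\gt k_\bC$, is a tensor product over the two orthogonal parts. Therefore:
\begin{itemize}
\item[(c)] The weights of such a module have the same image under $\pr$ as the weights of any one of its irreducible $\gt r$-submodules.
\end{itemize}

\emph{Step 3: only roots of degree one are used.} Choose a system of simple roots that are non-negative on $\ell$, and let $\beta_1,\dots,\beta_n$ be those that are positive on it. Let $\gt u_i$ be the sum of the root spaces $\gt g_\alpha$ with $\alpha\in\beta_i+\bZ R_0$. Each $\gt u_i$ is an irreducible $\gt l$-module, and together they generate the sum of all root spaces that are positive on $\ell$ \cite{ABS}.

Suppose $c_\gamma>0$. Then $\gamma=\pr\alpha$ for a root $\alpha\notin R_K$ with $\ip\alpha\ell=1$. If $\gt g_\alpha$ lay in no $\gt u_i$, it would be spanned by iterated brackets of root vectors whose roots take values strictly between $0$ and $1$ on $\ell$. By \eqref{eq:small} this would force $\alpha\in R_K$. So $\gt g_\alpha\subset\gt u_i$ for some $i$.

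Let $I$ be the set of indices that arise in this way. For each $i\in I$ fix one such root $\alpha^{(i)}$. Let $D_i$ be the set of weights of the irreducible $\gt r$-submodule of $\gt u_i$ generated by $\gt g_{\alpha^{(i)}}$. Its elements are roots in $\alpha^{(i)}+\bZ R'$. They lie outside $R_K$, because $R'\subset R_K$, and they take the value $1$ on $\ell$. Hence
\begin{equation}\label{eq:Di}
 \pr D_i\subset\Psi .
\end{equation}
By (c), every $\gamma$ with $c_\gamma>0$ lies in one of the disjoint sets $\pr D_i$. Put $n_i=\sum_{\gamma\in\pr D_i}c_\gamma$.

\emph{Step 4: an integral solution.} The points of $\Omega$ on which $\ell$ is minimal form a translate of the set of weights of an irreducible $(\gt l\cap\gt k_\bC)$-module. Let $\Omega_0\subset\Omega$ correspond to one of its irreducible $\gt r$-submodules, and fix $y_0\in\Omega_0$. By (b), (c) and \eqref{eq:LP}, the polytope
\[
 \Pi=\conv\Omega_0+\sum_{i\in I}n_i\conv D_i
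\]
contains a point $z$ with $\pr z=0$, that is, $z\in\bR R_M$. Put $z_0=y_0+\sum n_i\alpha^{(i)}$. Then $\Pi\subset z_0+\bR R'$, so $z_0\in\bR R_0$.

The coefficient of $\beta_i$ in $z_0$ is thus zero. Since $y_0\in Q$, this shows that each $n_i$ is an integer. Hence
\[
 z_0\in Q\cap\bR R_0=\bZ R'\oplus\bZ R_M .
\]
The point $z$ is the second component of $z_0$, so $z\in z_0+\bZ R'$.

Up to the translation in $\Omega_0$, the polytope $\Pi$ is the weight polytope of an irreducible $\gt r$-module. This module is the Cartan product of the module of $\Omega_0$ with $n_i$ copies of the module of $D_i$, for each $i\in I$. Every point of the weight polytope of an irreducible module that is congruent to a weight modulo the root lattice is itself a weight. The Cartan product is contained in the tensor product. Therefore $z$ is the sum of an element of $\Omega_0$ and of $n_i$ elements of each $D_i$. Applying $\pr$ and using \eqref{eq:Di} finishes the proof.
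\end{proof}

\subsection*{Invariants of the stabiliser}

\begin{Prop}\label{prop:sat}
For every $L\in\VF$ there is an $m$ with $L+mL_0\in V$.
\end{Prop}

\begin{proof}
The fibre $\pi^{-1}(x)$ is the flag variety of $K$, on which $A\subset T$ acts through $K$. Since $L$ is dominant, the Borel--Weil theorem shows that $F(L)$ is an irreducible $\gt k_\bC$-module and that $F(jL)$ is its $j$-th Cartan power. The action of $A$ agrees with the one coming from $\gt k$ up to a character. So there is a translate $\Omega\subset P$ of the set of weights of $F(L)$ with two properties:
\begin{itemize}
\item the characters of $A$ on $F(L)$ are the restrictions of the elements of $\Omega$;
\item the characters of $A$ on $F(jL)$ are restrictions of weights in $j\conv\Omega$.
\end{itemize}
The centre of $G$ is contained in $A$ and acts trivially on $\cL(L)$. Hence $\Omega\subset Q$.

By (B2), $jL\in V$ for some $j$. Proposition~\ref{prop:local} gives $(F(jL)\otimes\Sym U)^A\neq0$. By Lemma~\ref{lem:structure}(ii), this implies $0\in\pr(\conv\Omega)+\bR_{\ge0}\Psi$. By Lemma~\ref{lem:roots}, some character of $A$ on $F(L)\otimes\Sym U$ is the restriction of an element of $Q$ with zero projection to $\gt a$. Such an element lies in $Q\cap\bR R_M=\bZ R_M$, so it is trivial on $A$, the centre of $M$. Thus $(F(L)\otimes\Sym U)^A\ne0$, and we apply Proposition~\ref{prop:local} again.
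\end{proof}

\begin{Prop}\label{prop:two}
Assume that all three weights of $L_0$ are regular. If $L\in\VF$ and $N(jL)\ge2$ for some $j\geq1$, then $N(L+mL_0)\ge2$ for some $m$.
\end{Prop}

\begin{proof}
Now $F(L)$ is a line; let $-\chi$ be its character. By Propositions~\ref{prop:local} and~\ref{prop:sat}, the character $\chi$ occurs in $\Sym U$, and $j\chi$ occurs at least twice. We must show that $\chi$ occurs at least twice. This is clear if $U^A\ne0$, so assume $U^A=0$.

Since $R_K$ is empty, Lemma~\ref{lem:structure} identifies $U$, as an $A$-module, with the sum $\gt u$ of the root spaces that are positive on $\xi$. Moreover $R\cap\xi^\perp=R_M$. Define $\beta_i$ and $\gt u_i$ as in Step~3 above, with $\xi$ in place of $\ell$. Then $\chi=\sum n_i\beta_i|_A$ with unique $n_i\in\bN$. It is the weight of the monomial $\prod u_i^{n_i}$, for any root vectors $u_i\in\gt u_i$.

Monomials of weight $j\chi$ involve only the subalgebra generated by the $\gt u_i$ with $n_i>0$. If these $\gt u_i$ were commuting lines, $j\chi$ would occur only once. So either one of them has dimension at least two, or they are lines and $[u_i,u_{i'}]\neq0$ for two of them. In the first case we can change the vector $u_i$. In the second we can replace one factor $u_iu_{i'}$ by $[u_i,u_{i'}]$. Either way we obtain a second monomial of weight $\chi$.
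\end{proof}

\section{The fusion rules}\label{sec:fusion}

We begin with the statement that holds for all weights.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $L\in\VG$. Choose a polarising multiple $L_0=jL$, and let $x$ be an orbit over which $\varphi$ exists. By Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:line}, $A$ acts trivially on the line $F(L)$. Proposition~\ref{prop:local} gives $(1+mj)L\in V$ for some $m$. Also $jL\in V$. The two multiples are coprime, so all large multiples of $L$ lie in $V$.

Conversely, let $f$ and $f'$ be non-zero sections of $\cL(mL)$ and $\cL((m+1)L)$. Then $\cT(L)\ne\emptyset$, and we apply (B3) to $L$. A power of $ff'$ descends to a non-zero section on $B_0$. So there is a closed point $x$ at which neither $f$ nor $f'$ vanishes. Its stabiliser acts trivially on the $m$-th and $(m+1)$-st powers of the fibre of $\cL(L)$, hence on the fibre itself. By Lemma~\ref{lem:line} and Proposition~\ref{prop:obstruction}, $\varphi$ exists over this orbit.

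Thus $\VG$ consists of those $L$ all of whose large multiples lie in $V$. It follows that $V\subset\VG\subset\VF$ and $\VG+V\subset\VG$. Write $\VG$ in the form \eqref{eq:dickson}. A bound $m_0$ that works for the finitely many $b\in\Sigma_0$ works for all of $\VG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:global} with $\Sigma=\VF$ and $\Sigma'=V$, and with $J$ the set of labels of two of the three weights. Its hypothesis is Proposition~\ref{prop:sat}. Let $c$ be the largest of the constants for the three choices of the two weights. Then $L\in\VF$ implies $L\in V$ as soon as two weights have depth at least $c$. The remaining implications are the inclusions $V\subset\VG\subset\VF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $\Sigma$ be the set of $L\in\VF$ with $N(jL)\ge2$ for some $j$. By (B3), $\cT(L)$ is a single orbit exactly when the moduli space $B_0$ attached to $L$ is a point. In that case $N(jL)\le1$ for all polarising multiples, and hence for all $j$. Otherwise $B_0$, being irreducible, has positive dimension. Its ample line bundle then has a power with two independent sections, and these extend as in the proof of Proposition~\ref{prop:local}. So $\Sigma$ consists of the $L\in\VF$ for which $\cT(L)$ has more than one orbit.

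Let $\Sigma'=\{L\in\VF\mid N(L)\ge2\}$. By \eqref{eq:monotone}, both sets are stable under adding elements of $V$. By Proposition~\ref{prop:two}, Lemma~\ref{lem:global} applies with $J$ the set of all labels. Choose $c'$ at least as large as the resulting constant and as $c$. For $L\in\VF$ with all depths at least $c'$, we then have $N(L)\ge2$ if $L\in\Sigma$, and $N(L)=1$ otherwise.
\end{proof}

\subsection*{One deep weight does not suffice}

\begin{Prop}\label{prop:example}
Let $G=\mathrm{Sp}(n)$ be the compact symplectic group of rank $n\ge4$. Each of the sets $\VG\setminus V$ and $\VF\setminus\VG$ contains elements whose third weight has arbitrarily large depth.
\end{Prop}

\begin{proof}
Choose positive rational numbers $a,b,a',b'$ with $a',b'>a+b$ and $a'+b'<1/4$. Choose distinct rational numbers $c_2,\dots,c_n$ strictly between $|a-b|$ and $a+b$. For each $i$ there are $u_i,v_i\in\mathrm{Sp}(1)$ such that $u_i$, $v_i$ and $u_iv_i$ have eigenvalues $e^{\pm2\pi\sqrt{-1}\,t}$ with $t=a$, $b$ and $c_i$, respectively. In $\mathrm U(1)\times\mathrm{Sp}(1)^{n-1}\subset G$, put
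\[
 g=(e^{2\pi\sqrt{-1}\,a'},u_2,\dots,u_n),\qquad h=(e^{2\pi\sqrt{-1}\,b'},v_2,\dots,v_n).
\]
This pair lies in $\cT(L_0)$ for a polarising $L_0$ whose third weight is regular.

Under $(g,h)$, the standard representation splits as $E\oplus E^*\oplus E_2\oplus\dots\oplus E_n$. Here $E$ is a line, and the $E_i$ are pairwise non-isomorphic irreducible symplectic planes. So $A=\mathrm U(1)\times\{\pm1\}^{n-1}$. We write its characters as elements of $\bZ\times(\bZ/2)^{n-1}$, with basis $\epsilon_2,\dots,\epsilon_n$ in the second factor.

The adjoint representation is the symmetric square of the standard one. For its summands with non-trivial $A$-action, formula \eqref{eq:RR} gives:
\[
\begin{array}{c|ccccc}
 \text{summand}&E_i\otimes E_j\ (i\ne j)&E\otimes E_i&E^*\otimes E_i&E^{\otimes2}&E^{*\otimes2}\\\hline
 \text{sum of weights}&4&2&4&1&2\\
 h^1&0&0&2&0&1
\end{array}
\]
With the appropriate generator of $\bZ$, the non-trivial weights of $U$ are thus $(1,\epsilon_i)$ and $(2,0)$.

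Since the third weight of $L_0$ is regular, every character of $A$ is realised on a line $F(0;0,0,\beta)$ with $\beta\in P$. Given a character $\chi$, choose $\beta$ so that this line has character $-\chi$, and put $L_m=(0;0,0,\beta)+mL_0$. For large $m$, the element $L_m$ is dominant, and the depth of its third weight tends to infinity with $m$. By Proposition~\ref{prop:local} and \eqref{eq:monotone}, the following holds for each $j\geq1$. If $j\chi$ occurs in $\Sym U$, then $jL_m\in V$ for all large $m$. If it does not, then $jL_m\notin V$ for every $m$.

Take $\chi=(1,\epsilon_2+\epsilon_3+\epsilon_4)$. It does not occur in $\Sym U$, but $2\chi$ and $3\chi$ do. So $L_m\in\VG\setminus V$ for large $m$, by Theorem~\ref{thm:stable}.

Now take $\chi=(0,\epsilon_2+\epsilon_3)$. It is trivial on the centre of $G$, and $2\chi=0$ occurs in $\Sym U$, but no odd multiple of $\chi$ does. So $L_m\in\VF\setminus\VG$ for large $m$.
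\end{proof}

\begin{Rem}
With one deep weight there is still an exact criterion. Let $\Sigma$ be the set of $L\in\VF$ such that $(F(L)\otimes\Sym U)^A\ne0$ for every polarising $L_0$ with regular third weight. By Proposition~\ref{prop:local}, $\Sigma$ contains $V$ and is stable under adding elements of $V$, and Lemma~\ref{lem:global} applies to $V\subset\Sigma$. Hence $V$ and $\Sigma$ agree once the third weight is deep enough. The stabilisers in this criterion are all abelian.
\end{Rem}

\begin{Rem}
The constant $c$ of Theorem~\ref{thm:main} is computable. The inequalities of \cite{TW} give the cone, and fusion coefficients can be evaluated by the Verlinde formula. The elements $e_i$, the set $\Sigma_0$ and the integer $m$ in the proof of Lemma~\ref{lem:global} can then be found by a search, which terminates by (B2) and Proposition~\ref{prop:sat}. For $\mathrm{SU}(n)$ no depth is needed: Belkale's theorem and Theorem~\ref{thm:stable} give $V=\VG=\VF$ at all levels.
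\end{Rem}

\end{document}
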